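\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\edge}{\mbox{---}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}

\begin{document}

\title{Richardson elements of minimal degree for classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parabolic subalgebra $\liea{p}$ of a classical Lie algebra defines a
grading in which its nilradical is
$\liea{g}_1\oplus\liea{g}_2\oplus\cdots$. For every such $\liea{p}$ we
determine the least $k$ for which
$\liea{g}_1\oplus\dots\oplus\liea{g}_k$ contains a Richardson element,
and we construct a Richardson element in this subspace as a weighted sum
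of line diagrams. The least $k$ exceeds the largest block size of the
Levi factor by at most one, whereas the degrees of the normal forms of
Br\"ustle--Hille--Ringel--R\"ohrle, Baur and Baur--Goodwin can grow with
the number of blocks. The case $k=1$ is the classification of nice
parabolic subalgebras by Baur--Wallach and Elashvili--Kac.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives, for each parabolic subalgebra of a classical Lie
algebra, a Richardson element whose support lies in the lowest possible
degrees.

Let $P$ be a parabolic subgroup of a classical group $G$, with Lie
algebra $\liea{p}\subset\liea{g}$ and nilradical $\liea{n}$.
Richardson \cite{ri} proved that $P$ has a dense orbit in $\liea{n}$. The
points of this orbit are the Richardson elements. There is a grading of
$\liea{g}$ attached to $\liea{p}$, with
$\liea{n}=\liea{g}_1\oplus\liea{g}_2\oplus\cdots$, and we call the least
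$k$ with $x\in\liea{g}_1\oplus\dots\oplus\liea{g}_k$ the {\itshape
degree} of $x\in\liea{n}$.

Br\"ustle, Hille, Ringel and R\"ohrle \cite{bhrr} obtained Richardson
elements for $\liea{gl}_N$ from horizontal line diagrams. Baur \cite{ba}
extended this to the parabolic subalgebras of $\liea{sp}_N$ and
$\liea{so}_N$ that she calls simple. She drew attention to the position
of the support in the grading, and bounded the degree of her elements by
a number $s(d)$. Baur and Goodwin \cite{bg} then treated all parabolic
subalgebras in characteristic different from $2$. Their elements have as
few roots in their support as possible. The parabolic subalgebras with a
Richardson element in $\liea{g}_1$ are called nice. They occur in the
theory of generalized Whittaker modules, and were classified by Baur and
Wallach \cite{bw} and by Elashvili and Kac \cite{ek}.

For a nice parabolic subalgebra the elements of \cite{bg} lie in
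$\liea{g}_1$. In general their degree is far from minimal. If the Levi
factor in $\liea{gl}_N$ has block sizes $(2,1,\dots,1,2)$, then all
Richardson elements with the least number of roots have degree $N-3$, but
there are Richardson elements of degree two
(Example~\ref{ex:valley}). To our knowledge, the parabolic subalgebras
with a Richardson element of degree at most $k$ have not been determined
for any $k\ge2$, even for $\liea{gl}_N$.

We determine them for all $k$ and all classical types. Let
$d=(d_1,\dots,d_r)$ be the block sizes of the Levi factor. For
$\liea{gl}_N$, the least degree of a Richardson element is
\[
\kappa(d)=\max\Bigl\{\,j-i \Bigm| i<j,\ \
d_{i+1}+\dots+d_{j-1}<\min\bigl(\max_{l\le i}d_l,\ \max_{l\ge j}d_l\bigr)\Bigr\}
\]
(Theorem~\ref{thm:gl}). For $\liea{sp}_N$ and $\liea{so}_N$ the formula
has to be corrected by parity conditions, and the result is our main
theorem, Theorem~\ref{thm:main}. In each case we construct integer
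matrices $X_m$ from line diagrams such that a general linear combination
of them is a Richardson element of degree $\kappa(d)$. In characteristic
zero, the reciprocals of distinct odd primes can be taken as
coefficients. It follows that $\kappa(d)\le 1+\max_i d_i$, however many
blocks there are. Our elements do not replace those of \cite{bg}, since
minimal degree can be incompatible with a minimal number of roots.

The line diagrams in \cite{bhrr,ba,bg} realize all Jordan blocks of a
Richardson element at once. Our diagram $X_m$ only has to realize the sum
of the $m$ largest block sizes, and this allows its lines to be short.
The idea of treating each $m$ separately comes from Gansner's theorem
\cite{ga}, which describes these sums for a generic nilpotent matrix with
prescribed support in terms of families of $m$ disjoint paths. For
$\liea{gl}_N$ the formula above could also be deduced from that theorem
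and a matching argument. We do not use it, as it does not apply in the
presence of a bilinear form. Our lower bounds use restriction to smaller
Lie algebras, as is done for $k=1$ in \cite{bw}.

We now fix notation. The ground field $K$ is algebraically closed, and
$G$ is $\mathrm{GL}_N$, $\mathrm{Sp}_N$ or $\mathrm{SO}_N$, acting on
$V=K^N$ with standard basis $v_1,\dots,v_N$. The results for
$\liea{gl}_N$ apply unchanged to $\liea{sl}_N$. In the symplectic and
orthogonal cases we assume $\operatorname{char}K\neq2$. The form is given
by $\langle v_a,v_{N+1-a}\rangle=1$ for $a\le (N+1)/2$ and
$\langle v_a,v_b\rangle=0$ for $a+b\ne N+1$.

A dimension vector is a sequence $d=(d_1,\dots,d_r)$ of positive integers
with sum $N$, palindromic in the symplectic and orthogonal cases. It cuts
the basis into consecutive pieces, so that $V=V_1\oplus\dots\oplus V_r$
with $\dim V_i=d_i$. We write $V_{[a,b]}=V_a\oplus\dots\oplus V_b$ and
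$d[a,b]=\dim V_{[a,b]}$, and use $V_{\le i}$, $V_{>i}$, etc.\ in the same
way. The group $P$ is the stabilizer of the flag $(V_{\le i})_i$. A
matrix $x$ has blocks $x_{ij}\colon V_j\to V_i$, and $\liea{g}_k$
consists of the $x\in\liea{g}$ with $x_{ij}=0$ for $j-i\neq k$. Every
parabolic subalgebra arises in this way, up to conjugation by
$\mathrm{GL}_N$, $\mathrm{Sp}_N$ or $\mathrm{O}_N$. For $\liea{so}_N$,
two middle entries $1,1$ of $d$ give the same $P$ as one middle entry
$2$. Our results hold for both vectors, but it is the second that gives
the grading attached to $\liea{p}$.

Throughout, $h=\max_i d_i$. In the symplectic and orthogonal cases we put
\[
i^*=r+1-i,\qquad z=\lceil r/2\rceil,\qquad
c=\begin{cases}d_z&\text{if $r$ is odd,}\\ 0&\text{if $r$ is even,}\end{cases}
\]
and call the indices $z$ and $z^*$ {\itshape central}. The form pairs
$V_i$ with $V_{i^*}$, and $N\equiv c \pmod 2$.

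Section~\ref{se:lines} introduces the diagrams, and
Section~\ref{se:rich} explains how to combine them into a Richardson
element. Section~\ref{se:gl} treats $\liea{gl}_N$. In
Section~\ref{se:BCD} we state the main theorem and carry out the
construction for the other classical Lie algebras. The lower bounds that
complete the proof are in Section~\ref{se:lower}. The appendix contains
examples.

\section{Line diagrams}\label{se:lines}

Let $e=(e_1,\dots,e_r)$ be a sequence of non-negative integers with
largest entry $m\ge1$ and sum $|e|$. Put
\[
L_i(e)=\max_{l\le i}e_l,\qquad R_j(e)=\max_{l\ge j}e_l,\qquad
w_e(i,j)=\sum_{i<l<j}e_l,
\]
with $L_0(e)=R_{r+1}(e)=0$. For $e=d$ we simply write $L_i$, $R_j$ and
$w(i,j)$.

\begin{defn}
Take $r$ columns with $e_1,\dots,e_r$ vertices, and number the vertices
$1,\dots,|e|$, column by column from left to right. In column $i$, the
first $L_i(e)-L_{i-1}(e)$ vertices are {\itshape sources} and the last
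$R_i(e)-R_{i+1}(e)$ vertices are {\itshape sinks}. So there are $m$
sources and $m$ sinks. The {\itshape ordered line diagram} $D(e)$ has
$|e|-m$ lines. Its $s$-th line $v\edge v'$ goes from the $s$-th vertex
$v$ that is not a sink to the $s$-th vertex $v'$ that is not a source.
\end{defn}

\begin{ex}\label{ex:first}
For $e=(3,1,2,3)$ the sources are $1,2,3$ and the sinks are $7,8,9$. The
diagram $D(e)$ is on the left, and the horizontal diagram of
\cite{bhrr,ba} is on the right.
\[
{\small
\xymatrix@-5mm{
1\ar@{-}[r] & 4\ar@{-}[rr] & & 7 \\
2\ar@{-}[rr] & & 5\ar@{-}[r] & 8 \\
3\ar@{-}[rr] & & 6\ar@{-}[r] & 9}
\qquad\qquad
\xymatrix@-5mm{
1\ar@{-}[r] & 4\ar@{-}[r] & 5\ar@{-}[r] & 7 \\
2\ar@{-}[rr] & & 6\ar@{-}[r] & 8 \\
3\ar@{-}[rrr] & & & 9}}
\]
The ordered diagram has no line from the first column to the last.
\end{ex}

\begin{lm}\label{lm:short}
If a line of $D(e)$ goes from column $i$ to column $j$, then $i<j$ and
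\[
w_e(i,j)<\min\bigl(L_i(e),R_j(e)\bigr).
\]
\end{lm}

\begin{proof}
In this proof $L$, $R$ and $w$ refer to $e$. The first $l$ columns
contain
\[
A_l=e_1+\dots+e_l-(m-R_{l+1})\quad\text{and}\quad B_l=e_1+\dots+e_l-L_l
\]
vertices that are not sinks and not sources, respectively. If our line is
the $s$-th, then $A_{i-1}<s\le A_i$ and $B_{j-1}<s\le B_j$. Since
$\max(L_i,R_i)=m$, we have
\[
A_{i-1}-B_i=L_i+R_i-m-e_i=\min(L_i,R_i)-e_i\ge0 .
\]
Hence $s>B_i$, and so $j>i$. Next,
\[
0<A_i-B_{j-1}=L_{j-1}+R_{i+1}-m-w(i,j).
\]
So $w(i,j)$ is smaller than both $L_{j-1}$ and $R_{i+1}$. The entries
$e_l$ with $i<l<j$ are at most $w(i,j)$. Therefore $L_{j-1}=L_i$ and
$R_{i+1}=R_j$.
\end{proof}

\section{Richardson elements}\label{se:rich}

We use Richardson's theorem in the following form.

\begin{thm}[\cite{ri}]\label{thm:ri}
There is an $x_0\in\liea{n}$ such that $P\cdot x_0$ is open and dense in
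$\liea{n}$, and $G\cdot x_0\cap\liea{n}=P\cdot x_0$.
\end{thm}

We also use two standard facts, see \cite[\S1]{ja}. For a nilpotent
element of $\liea{sp}_N$ (of $\liea{so}_N$), each odd (each even) Jordan
block size has even multiplicity. Nilpotent elements of $\liea{g}$ with
the same Jordan type are conjugate under $\mathrm{GL}_N$, $\mathrm{Sp}_N$
or $\mathrm{O}_N$, so their $G$-orbits have the same dimension.

For a nilpotent $x$, let $\lambda_1(x)\ge\lambda_2(x)\ge\cdots$ be the
sizes of its Jordan blocks, followed by zeros, and let
$\sigma_m(x)=\lambda_1(x)+\dots+\lambda_m(x)$. Then
\begin{equation}\label{eq:rank}
\rk x^j=\sum_l\max(\lambda_l(x)-j,0)=\max_{m\ge0}\,(\sigma_m(x)-jm).
\end{equation}
We refer to positive integers $m$ as {\itshape levels}, and put
\[
S_m=\sum_i\min(d_i,m),\qquad \nu_m=|\{i\mid d_i=m\}|=2S_m-S_{m-1}-S_{m+1}.
\]

\begin{defn}
A level $m$ is {\itshape irregular} if
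\begin{enumerate}
\item $\liea{g}=\liea{sp}_N$, $m<c$ and $m$ is odd, or
\item $\liea{g}=\liea{so}_N$, $m>c$ and $m-c$ is odd.
\end{enumerate}
All other levels are {\itshape regular}. In particular, all levels are
regular for $\liea{gl}_N$. An irregular level $m$ is {\itshape critical}
if $\nu_m\ge4$.
\end{defn}

If $m$ is irregular, then $\nu_m$ is even, and $m\pm1$ are not irregular.
The level $h$ can be irregular only for $\liea{so}_N$, because $h\ge c$.
Let $\delta_m=1$ if $m$ is irregular and $\nu_m>0$, and let $\delta_m=0$
otherwise. Define
\[
\tau_m=S_m-\delta_m,\qquad \lambda_m=\tau_m-\tau_{m-1}\qquad(\tau_0=\delta_0=0).
\]
Then
$\lambda_m-\lambda_{m+1}=\nu_m-2\delta_m+\delta_{m-1}+\delta_{m+1}\ge0$.
For irregular $m$, this difference is positive exactly when $m$ is
critical. The sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ is a
partition of $N$ with $h+\delta_h$ parts, and $\lambda_{h+1}=\delta_h$.
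It is the well-known Jordan type of the Richardson orbit (see \cite{he}
and \cite[Ch.~7]{cm}), a fact that we will recover below. Let
\[
M=\{m\mid \lambda_m>\lambda_{m+1},\ \lambda_m\ge2\}.
\]
Every $m\in M$ is regular or critical, and satisfies $m\le h$.

\begin{lm}\label{lm:upper}
For all $x\in\liea{n}$ and all $m$ we have $\sigma_m(x)\le\tau_m$.
\end{lm}

\begin{proof}
Let $U\subset V$ be the sum of $m$ largest Jordan blocks. As a module
over the polynomial ring in $x$, it is generated by $m$ elements, and so
are its subquotients. The subquotient
$(U\cap V_{\le i})/(U\cap V_{<i})$ is killed by $x$, so its dimension is
at most $\min(d_i,m)$. Hence $\sigma_m(x)\le S_m$.

Suppose that $\delta_m=1$ and $\sigma_m(x)=S_m$. Then
\[
\lambda_m(x)\ge S_m-S_{m-1}>S_{m+1}-S_m\ge\lambda_{m+1}(x).
\]
So the $m$ largest blocks are non-zero, and each size among them occurs
there with its full multiplicity. It follows that $\sigma_m(x)$ is even
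for $\liea{sp}_N$, and congruent to $m$ modulo $2$ for $\liea{so}_N$. On
the other hand, $S_m\equiv\min(c,m)\pmod 2$. In both cases this
contradicts the irregularity of $m$.
\end{proof}

We say that a nilpotent matrix {\itshape realizes the level $m$} if it
has an invariant subspace of dimension $\tau_m$ on which its kernel has
dimension $m$. The next lemma lets us work with one level at a time.

\begin{lm}\label{lm:sum}
Suppose that for each $m\in M$ the element $X_m\in\liea{n}$ realizes the
level $m$.
\begin{enumerate}
\item An element of $\liea{n}$ is a Richardson element if and only if its
Jordan type is $\lambda$.
\item The sum $\sum_{m\in M}t_mX_m$ is a Richardson element for all
$(t_m)$ in a dense open subset of $K^M$.
\item Let $\operatorname{char}K=0$. Suppose that each $X_m$ has integer
entries and also realizes the level $m$ modulo every odd prime. Then
$\sum_{m\in M}X_m/p_m$ is a Richardson element for any distinct odd
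primes $p_m$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $\rho_j=\sum_l\max(\lambda_l-j,0)$. By Lemma~\ref{lm:upper} and
\eqref{eq:rank}, every $x\in\liea{n}$ satisfies $\rk x^j\le\rho_j$. So
$x$ has type $\lambda$ if and only if $\rk x^j\ge\rho_j$ for all $j\ge1$
with $\rho_j>0$. These are finitely many open conditions.

Fix such a $j$, and let $m$ be the number of parts of $\lambda$ larger
than $j$. Then $m\in M$ and $\rho_j=\tau_m-jm$. On the given invariant
subspace, the kernel of $X_m^j$ has dimension at most $jm$. Hence
\begin{equation}\label{eq:onelevel}
\rk X_m^j\ge\rho_j .
\end{equation}
Thus each of our open conditions holds at some point of $K^M$, and
$\sum t_mX_m$ has type $\lambda$ on a dense open subset.

The elements of type $\lambda$ therefore form a non-empty open subset of
$\liea{n}$, so the element $x_0$ of Theorem~\ref{thm:ri} has type
$\lambda$. If $x\in\liea{n}$ has type $\lambda$, then $G\cdot x$ lies in
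the closure of $G\cdot x_0$ and has the same dimension. So
$x\in G\cdot x_0\cap\liea{n}=P\cdot x_0$. This proves (1) and (2).

For (3), multiply the sum by the product of the primes. The resulting
integer matrix $Y$ is congruent modulo $p_m$ to a non-zero multiple of
$X_m$. For $j$ and $m$ as above, \eqref{eq:onelevel} holds modulo $p_m$.
So $Y^j$ has a minor of size $\rho_j$ that is not divisible by $p_m$, and
hence is not zero.
\end{proof}

We turn to the tool for lower bounds. By a {\itshape pair} we mean a pair
of indices $(i,j)$ with $1\le i<j\le r$. It is {\itshape contained in}
the pair $(a,b)$ if $a\le i<j\le b$. An element $x\in\liea{n}$ {\itshape
spans} $(i,j)$ if $x_{ab}\ne0$ for some pair $(a,b)$ containing $(i,j)$.
In that case the degree of $x$ is at least $j-i$. If $x$ does not span
$(i,j)$, then $xV_{\ge j}\subset V_{>i}$. We write $x_{[a,b]}$ for the
map induced by $x$ on $V_{\le b}/V_{<a}\cong V_{[a,b]}$.

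\begin{lm}\label{lm:corank}
Let $x$ be a Richardson element that does not span $(i,j)$, and let
$(a,b)$ contain $(i,j)$. Then for all $y\in\liea{n}$,
\[
d_a+d_b-w(i,j)\le\dim\ker y_{[a,b]} .
\]
\end{lm}

\begin{proof}
The map $x_{[a,b]}$ kills $V_a$ and sends $V_{[j,b]}$ into
$V_{[i+1,b-1]}$. So its rank is at most
\[
d[a+1,j-1]+d[i+1,b-1]=d[a,b]-d_a-d_b+w(i,j).
\]
The function $y\mapsto\rk y_{[a,b]}$ is lower semicontinuous and constant
on $P$-orbits. It therefore takes its maximum at $x$.
\end{proof}

\section{The general linear Lie algebra}\label{se:gl}

Let $\liea{g}=\liea{gl}_N$. Call a pair $(i,j)$ {\itshape thin} if
$w(i,j)<\min(L_i,R_j)$. Let $\kappa(d)$ be the largest value of $j-i$ for
a thin pair, or $0$ if there is none.

For $m\in M$ put $e_i=\min(d_i,m)$. Relabel the vertices in column $i$ of
$D(e)$ by the numbers of the first $e_i$ basis vectors of $V_i$, and
define
\[
X_m=\sum_{v\edge v'}E_{v,v'},\qquad X(d)=\sum_{m\in M}t_mX_m ,
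\]
where $E_{v,v'}$ is the elementary matrix and $t_m\in K$.

\begin{ex}
For $d=(3,1,2,3)$ we have $\lambda=(4,3,2)$ and $M=\{1,2,3\}$. The
matrices are
\begin{align*}
X_1&=E_{14}+E_{45}+E_{57},\\
X_2&=E_{14}+E_{25}+E_{46}+E_{57}+E_{68},\\
X_3&=E_{14}+E_{25}+E_{36}+E_{47}+E_{58}+E_{69}.
\end{align*}
By the theorem below, $\frac13X_1+\frac15X_2+\frac17X_3$ is a Richardson
element in characteristic zero. Its degree is $\kappa(d)=2$, while the
horizontal diagram in Example~\ref{ex:first} gives degree $3$.
\end{ex}

\begin{thm}\label{thm:gl}
Let $d$ be any dimension vector for $\liea{gl}_N$.
\begin{enumerate}
\item $X(d)$ is a Richardson element for all $(t_m)$ in a dense open
subset of $K^M$. In characteristic zero one can take $t_m=1/p_m$, with
distinct odd primes $p_m$.
\item If $X(d)_{ij}\neq0$, then $(i,j)$ is thin.
\item Every Richardson element spans every thin pair.
\end{enumerate}
In particular, the least degree of a Richardson element is $\kappa(d)$,
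and it is attained by the elements in (1).
\end{thm}

\begin{proof}
By Lemma~\ref{lm:short}, $X_m$ lies in $\liea{n}$. The basis vectors used
in $D(e)$ span an invariant subspace of dimension $S_m=\tau_m$. The
matrix $X_m$ kills the $m$ sources and sends the other basis vectors of
this subspace to distinct basis vectors. So it realizes the level $m$
over every field, and (1) follows from Lemma~\ref{lm:sum}.

If a line goes from column $i$ to column $j$, then Lemma~\ref{lm:short}
gives
\[
\sum_{i<l<j}\min(d_l,m)<\min(L_i,R_j,m).
\]
Each term on the left is less than $m$, so the sum equals $w(i,j)$. This
proves (2).

Now let $(i,j)$ be thin, and put $t=\min(L_i,R_j)$. Choose $a\le i$
maximal and $b\ge j$ minimal with $d_a,d_b\ge t$. Since $w(i,j)<t$, we
have $d_l<t$ for all $a<l<b$. The map $y\mapsto y_{[a,b]}$ takes
$\liea{n}$ onto the nilradical for the dimension vector
$(d_a,\dots,d_b)$. By (1) and Lemma~\ref{lm:sum}, that nilradical
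contains an element with $\max(d_a,d_b)$ Jordan blocks. If some
Richardson element did not span $(i,j)$, then Lemma~\ref{lm:corank} would
give $w(i,j)\ge\min(d_a,d_b)\ge t$, which is false.
\end{proof}

\begin{ex}\label{ex:valley}
Let $d=(2,1,\dots,1,2)$ with $N\ge7$. Then $\lambda=(N-2,2)$ and
$\kappa(d)=2$. A Richardson element has rank $N-2$, so it has at least
$N-2$ non-zero entries. This is the number achieved in \cite{bhrr}. If
there are exactly $N-2$, they lie in distinct rows and columns and form
two chains of lines. The longer chain meets each of the $N-2$ columns of
vertices once. So the shorter chain joins the first column to the last,
and the degree is $N-3$.

On the other hand, let $x$ be a Richardson element of degree $2$. Then
$x_{23}$ and $x_{34}$ are non-zero because $x^{N-3}\neq0$, and
$x_{24}\ne0$ because $(2,4)$ is thin. These blocks have size $1\times1$,
so the support contains three roots $\alpha,\beta,\alpha+\beta$. Thus no
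Richardson element of minimal degree has linearly independent support.
\end{ex}

\section{The symplectic and orthogonal Lie algebras}\label{se:BCD}

From now on $\liea{g}$ is $\liea{sp}_N$ or $\liea{so}_N$. Put
\[
h'=\begin{cases}h-1&\text{if $h$ is irregular but not critical,}\\
h&\text{otherwise.}\end{cases}
\]
Every $m\in M$ satisfies $m\le h'$.

\begin{defn}
A pair $(i,j)$ is {\itshape thin} if one of the following holds:
\begin{enumerate}
\item[(T1)] $w(i,j)<\min(L_i,R_j,h')$;
\item[(T2)] $h$ is critical, a central index lies strictly between $i$
and $j$, and $w(i,j)\le h$.
\end{enumerate}
Let $\kappa(d)$ be the least non-negative integer such that
$\kappa(d)\ge j-i$ for all thin pairs $(i,j)$, and such that
$\kappa(d)\ge2$ if some level is critical.
\end{defn}

For $\liea{sp}_N$ we have $h'=h$, and (T2) does not occur. A pair $(i,j)$
is thin if and only if its {\itshape mirror image} $(j^*,i^*)$ is thin.
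Likewise, $x\in\liea{n}$ spans $(i,j)$ if and only if it spans
$(j^*,i^*)$.

We now construct $X_m$ for $m\in M$, in three steps.

\smallskip\noindent
{\itshape The diagram.} Put $e_i=\min(d_i,m)$ for all $i$. If $m$ is
critical, then lower $e_z$ by one. In either case $|e|=\tau_m$. For
critical $m$ there is an $i<z$ with $e_i=e_{i^*}=m$, so the largest entry
of $e$ is always $m$. From $S_m\equiv\min(c,m)\pmod2$ we see that $|e|$
is even for $\liea{sp}_N$, and that $|e|\equiv m\pmod2$ for
$\liea{so}_N$.

Consider the reflection $v\mapsto \bar v=|e|+1-v$ of the vertices of
$D(e)$. If $|e|$ is odd, it has a fixed vertex $o$. The sequence $e$ is
palindromic, and the reflection takes column $i$ to column $i^*$, unless
$m$ is critical and $r$ is even. We call this the {\itshape exceptional
case}; it occurs only for $\liea{so}_N$. In the exceptional case $o$ is
the first vertex of column $z+1$, and all other vertices are still
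reflected from column $i$ to column $i^*$. Moreover, the sources then lie
to the left of column $z$, and the sinks to the right of column $z+1$.

So in every case the reflection interchanges sources and sinks. Since it
reverses the order of the vertices, it also reverses the order of the
lines, taking $v\edge v'$ to $\bar v'\edge\bar v$. For $\liea{so}_N$ the
number $|e|-m$ of lines is even, so no line is fixed.

\smallskip\noindent
{\itshape The vectors.} Let $v<\bar v$, and let $v$ be the $l$-th vertex
of column $i$. Define $u_v$ to be the $l$-th basis vector of $V_i$, and
$u_{\bar v}\in V_{i^*}$ to be the basis vector paired with it. If $|e|$
is odd, put
\[
u_o=v_{(N+1)/2}\ \text{ for odd $N$},\qquad
u_o=v_{N/2}+v_{N/2+1}\ \text{ for even $N$}.
\]
For even $N$ these two basis vectors have not been used before, because
then $e_z<d_z$. Hence $\langle u_v,u_{v'}\rangle=0$ for $v'\ne\bar v$,
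and $\langle u_v,u_{\bar v}\rangle\in\{1,-1,2\}$. In particular, the
$u_v$ are linearly independent. If $v$ is in column $i$, then
$u_v\in V_i$, except for $v=o$ in the exceptional case.

\smallskip\noindent
{\itshape The matrix.} Let $\varepsilon=1$ for $\liea{so}_N$ and
$\varepsilon=-1$ for $\liea{sp}_N$. For $y,y'\in V$, the map
\[
y\wedge y'\colon\ u\longmapsto
\langle u,y'\rangle\,y-\varepsilon\,\langle u,y\rangle\,y'
\]
belongs to $\liea{g}$. We define
\[
X_m=\sum_{\substack{v\edge v'\\ v+v'\le|e|+1}}u_v\wedge u_{\bar v'},
\qquad X(d)=\sum_{m\in M}t_mX_m .
\]
The first sum contains one line from each orbit of the reflection. Each
$X_m$ has integer entries.

\begin{thm}\label{thm:main}
Let $d$ be any dimension vector for $\liea{sp}_N$ or $\liea{so}_N$.
\begin{enumerate}
\item $X(d)$ is a Richardson element for all $(t_m)$ in a dense open
subset of $K^M$. In characteristic zero one can take $t_m=1/p_m$, with
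distinct odd primes $p_m$.
\item Every Richardson element spans every thin pair. If some level is
critical, then every Richardson element has degree at least $2$.
\item The Richardson elements in (1) have degree $\kappa(d)$. The space
$\liea{g}_1\oplus\dots\oplus\liea{g}_k$ contains a Richardson element if
and only if $k\ge\kappa(d)$.
\item If $X(d)_{ij}\neq0$, then every Richardson element spans $(i,j)$,
except possibly when $j-i\le2$ and some level is critical.
\end{enumerate}
\end{thm}

We record two consequences before turning to the proof. They include
$\liea{gl}_N$, with $h'=h$.

\begin{cor}
Every parabolic subalgebra of a classical Lie algebra has a Richardson
element of degree at most $h+1$. It has one of degree at most $h$, unless
$\liea{g}=\liea{so}_N$ and $h$ is critical.
\end{cor}

\begin{proof}
We have $w(i,j)\ge j-i-1$. So (T1) implies $j-i\le h$, and (T2) implies
$j-i\le h+1$. If $h=1$ and some level is critical, then that level is
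$h$.
\end{proof}

Both bounds are sharp. Write $1^s$ for $s$ entries $1$, and let
$s\ge h\ge2$. Then $\kappa(h,1^s,h)=h$ for $\liea{gl}_N$, and also for
$\liea{sp}_N$ when $s$ is even. For $\liea{so}_N$ with $s$ odd and $h$
even, $\kappa(h,h,1^s,h,h)=h+1$.

\begin{cor}
There is a Richardson element in $\liea{g}_1$ if and only if no level is
critical and the sequence $(\min(d_i,h'))_i$ is unimodal.
\end{cor}

\begin{proof}
A pair contained in a pair satisfying (T1) again satisfies (T1). So
$\kappa(d)\le1$ if and only if no level is critical and no index $l$ with
$1<l<r$ satisfies $d_l<\min(L_{l-1},R_{l+1},h')$.
\end{proof}

This is a uniform statement of the classification in \cite{bw,ek} for the
classical types. The next lemma is the constructive half of
Theorem~\ref{thm:main}.

\begin{lm}\label{lm:Xm}
Let $m\in M$. Over every field of characteristic different from $2$, the
matrix $X_m$ lies in $\liea{n}$ and realizes the level $m$. If
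$(X_m)_{ij}\ne0$, then $(i,j)$ is contained in a thin pair, or else $m$
is critical and $j-i\le2$.
\end{lm}

\begin{proof}
Suppose that a line of $D(e)$ goes from column $i$ to column $j$. We
first claim that $(i,j)$ is thin, or that $m$ is critical and $j-i\le2$.
By Lemma~\ref{lm:short}, $i<j$ and $w_e(i,j)<\min(L_i,R_j,m)$.

Assume that $m$ is regular, or that $z$ does not lie strictly between $i$
and $j$. Then $w_e(i,j)=\sum_{i<l<j}\min(d_l,m)$, and this equals
$w(i,j)$ because it is less than $m$. As $m\le h'$, condition (T1) holds.

Now assume that $m$ is critical, that $i<z<j$, and that $j-i\ge3$. Then
\[
\sum_{i<l<j}\min(d_l,m)=w_e(i,j)+1\le m .
\]
The sum has at least two terms and they are positive. So $d_l<m$ for
$i<l<j$, and $w(i,j)\le m$. If $m=h$, this is (T2). If $m<h$, choose
$a\le a^*$ with $d_a=h$. Then $a\le z\le a^*$, and neither $a$ nor $a^*$
lies strictly between $i$ and $j$. Hence $L_i=R_j=h$. Also $m<h'$,
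because two consecutive levels cannot both be irregular. So (T1) holds,
and the claim is proved.

Consider a term $u_v\wedge u_{\bar v'}$ of $X_m$, with $v$ in column $i$
and $v'$ in column $j$. Since $v<v'$ and $v+v'\le|e|+1$, we have
$v\neq o$. Unless $v'=o$ in the exceptional case, we have $u_v\in V_i$
and $u_{\bar v'}\in V_{j^*}$. The non-zero blocks of the term are then at
$(i,j)$ and its mirror image. If $v'=o$ in the exceptional case, then
$j=z+1$ and $u_o\in V_z\oplus V_{z+1}$. The non-zero blocks are then at
$(i,z+1)$, at $(i,z)$, and at their mirror images. Here $i<z$, because
the reflected line $o\edge\bar v$ goes from column $z+1$ to column $i^*$,
which forces $i^*>z+1$. So $(i,z)$ is a pair contained in $(i,j)$. This
shows that $X_m\in\liea{n}$. Together with the claim, it also proves the
last assertion of the lemma.

Finally, $u_v\wedge u_{\bar v'}$ sends $u_{v'}$ to a non-zero multiple of
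$u_v$, sends $u_{\bar v}$ to a non-zero multiple of $u_{\bar v'}$, and
kills the vectors of all other vertices. For a line fixed by the
reflection we have $\varepsilon=-1$, and the term is
$u\mapsto2\langle u,u_v\rangle u_v$, so the same description holds. Hence
$X_m$ kills the vectors of the $m$ sources, and for every line
$v\edge v'$ it sends $u_{v'}$ to a non-zero multiple of $u_v$. The span
of the $u_v$ is therefore invariant, of dimension $|e|=\tau_m$, and the
kernel of $X_m$ on it has dimension $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemmas~\ref{lm:Xm} and~\ref{lm:sum}. Part (2) is
proved in Section~\ref{se:lower}, using only part (1). By (2), every
Richardson element has degree at least $\kappa(d)$. By
Lemma~\ref{lm:Xm}, $X(d)$ has degree at most $\kappa(d)$. This gives (3).
Part (4) also follows from (2) and Lemma~\ref{lm:Xm}, since an element
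that spans a pair spans all pairs contained in it.
\end{proof}

\begin{re}
The formula for $\kappa(d)$ fails in characteristic $2$. For
$\liea{sp}_4$ and $d=(1,2,1)$ we have $\kappa(d)=1$ and
$\liea{g}_1=v_1\wedge V_2$. In characteristic $2$ we have
$v_1\wedge v_1=0$, so $\liea{g}_1$ is a proper $P$-stable subspace of
$\liea{n}$ and contains no Richardson element.
\end{re}

\section{Lower bounds for the degree}\label{se:lower}

It remains to prove Theorem~\ref{thm:main}(2). By Lemmas~\ref{lm:Xm}
and~\ref{lm:sum}, we know for every dimension vector that Richardson
elements have Jordan type $\lambda$. When $h$ is critical, counting Jordan
blocks is not enough, and we also have to look at the form on the kernel.

\begin{lm}\label{lm:isotropic}
Let $h$ be critical, and let $a$ be the largest index with $a\le r/2$ and
$d_a=h$. Let $(i,j)$ be a pair with $r/2+1\le j\le a^*$. Suppose that
$w(i,j)<h$, or that $w(i,j)=h$ and $i+j\le r+1$. Then every Richardson
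element spans $(i,j)$.
\end{lm}

\begin{proof}
Here $\liea{g}=\liea{so}_N$. Suppose that $x$ is a Richardson element
that does not span $(i,j)$. Then $x$ maps $Y=V_{[j,a^*]}$ into
$T=V_{[i+1,a^*-1]}$, and
\[
\dim Y-\dim T=h-w(i,j).
\]
We claim that $x$ kills a non-zero vector of $Y$. This is clear if
$w(i,j)<h$.

So let $w(i,j)=h$ and $j\le i^*$. We have $i\ge a-1$, since otherwise
$a-1$ and $a$ would both lie strictly between $i$ and $j$, giving
$w(i,j)>h$. Therefore $Z=V_{[j,i^*-1]}$ is contained in $Y$. Its
dimension is
\[
d[i+1,i^*-1]-h\equiv c-h\equiv1\pmod2 .
\]
The form $(y,y')\mapsto\langle xy,y'\rangle$ is alternating, so there is
a non-zero $y_0\in Z$ with $\langle xy_0,Z\rangle=0$. The vector $xy_0$
lies in $V_{>i}$, so it is also orthogonal to $V_{\ge i^*}$. Hence
$\langle xy_0,Y\rangle=0$, that is, $\langle xY,y_0\rangle=0$. But $Z$ is
paired perfectly with $V_{[i+1,j^*]}$, which lies in $T$ because
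$j^*\le r/2<a^*$. So $y_0$ is not orthogonal to $T$, and $xY\ne T$. Since
$\dim Y=\dim T$, the claim follows.

As $h$ is critical, there is an index $b<a$ with $d_b=h$. The element $x$
maps $V_{\le b}$ into $V_{<b}$, so its kernel on $V_{\le b}$ has
dimension at least $h$. The space $V_{\le b}\oplus Y$ is totally
isotropic, because $2b<r+1$, $b+a^*<r+1$ and $2j>r+1$. By the claim, it
meets $\ker x$ in dimension at least $h+1$. Since $x$ has exactly $h+1$
Jordan blocks, $\ker x$ is totally isotropic. Thus
\[
\ker x\subset(\ker x)^\perp=\im x .
\]
This is impossible, because $x$ has a Jordan block of size
$\lambda_{h+1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $x$ be a Richardson element.

\smallskip\noindent
{\itshape Pairs satisfying (T1).} Suppose that $x$ does not span such a
pair $(i,j)$. Put $t=\min(L_i,R_j)$, and choose $a\le i$ maximal and
$b\ge j$ minimal with $d_a,d_b\ge t$. Then $d_l<t$ for $a<l<b$.

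If $b\le z$ or $a\ge z^*$, then the blocks $y_{ll'}$ with
$a\le l<l'\le b$ of an element $y\in\liea{n}$ can be chosen freely. We
get a contradiction exactly as in the proof of Theorem~\ref{thm:gl}(3).

So $a<(r+1)/2<b$. Since $d_{a^*},d_{b^*}\ge t$, we have $a^*\ge b$ and
$b^*\le a$, and hence $b=a^*$. No index $l$ with $d_l=h$ lies strictly
between $a$ and $a^*$. By symmetry, $L_i=R_j=h$. Thus $t=d_a=h$, and $a$
is the largest index with $a\le r/2$ and $d_a=h$.

The map $y\mapsto y_{[a,a^*]}$ takes $\liea{n}$ onto the nilradical for
$(d_a,\dots,d_{a^*})$ in the symplectic or orthogonal Lie algebra of
$V_{[a,a^*]}$. This dimension vector has the same $c$, $h$ and $\delta_h$
as $d$, so its Richardson elements have $h+\delta_h$ Jordan blocks. By
Lemma~\ref{lm:corank}, $2h-w(i,j)\le h+\delta_h$. Therefore
\[
h-\delta_h\le w(i,j)<h' .
\]
This forces $\delta_h=1$ and $h'=h$, so $h$ is critical.

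The pairs $(i,j)$ and $(j^*,i^*)$ are both contained in $(a,a^*)$, and
$x$ spans neither. Since $j+i^*\ge r+2$, one of them has its second entry
at least $r/2+1$. As $w(i,j)<h$, this contradicts
Lemma~\ref{lm:isotropic}.

\smallskip\noindent
{\itshape Pairs satisfying (T2).} After passing to the mirror image if
necessary, we may assume $i+j\le r+1$. A central index lies below $j$, so
$j\ge r/2+1$. Let $a$ be as in Lemma~\ref{lm:isotropic}. If $j>a^*$, then
$i\le j^*<a$, and so $w(i,j)\ge2h$, contrary to (T2). Hence $j\le a^*$,
and Lemma~\ref{lm:isotropic} shows that $x$ spans $(i,j)$.

\smallskip\noindent
{\itshape Critical levels.} Let $m$ be critical, and suppose that
$x\in\liea{g}_1$. Then $x$ maps each $V_l$ into $V_{l-1}$, so it has a
Jordan basis consisting of vectors from the $V_l$. Each Jordan block
takes one vector from each $V_l$, for $l$ in some interval. The number of
these intervals that contain $[a,b]$ is the rank of
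$x^{b-a}\colon V_b\to V_a$. By duality, this equals the rank of
$x^{b-a}\colon V_{a^*}\to V_{b^*}$. These numbers determine the multiset
of intervals, which is therefore invariant under $l\mapsto l^*$.

Since $\lambda_m>\lambda_{m+1}$, the multiset of the $m$ longest
intervals is well defined and also invariant. Let $f_l$ be the number of
its members that contain $l$. Then
\[
f_l=f_{l^*},\qquad f_l\le\min(d_l,m),\qquad \sum_lf_l=\tau_m=S_m-1 .
\]
So $f_l=\min(d_l,m)$ for all indices but one, and by symmetry that index
satisfies $l=l^*$. Hence $r$ is odd and $f_z=\min(c,m)-1<m$. Now take
$l\ne z$ with $d_l=m$. Then $f_l=f_{l^*}=m$, so all $m$ intervals contain
$l$ and $l^*$. They therefore contain $z$, which contradicts $f_z<m$.
\end{proof}

\section*{Appendix}

We illustrate the construction of Section~\ref{se:BCD} with three
dimension vectors that have a critical level.

\begin{ex}
Let $\liea{g}=\liea{sp}_6$ and $d=(1,1,2,1,1)$. The level $1$ is
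critical, $\lambda=(4,2)$ and $\kappa(d)=2$. For $m=1$ and $m=2$ we use
$e=(1,1,0,1,1)$ and $e=d$. This gives
\[
X_1=E_{12}-2E_{25}-E_{56},\qquad X_2=E_{12}-E_{24}-E_{35}-E_{56}.
\]
The sum $t_1X_1+t_2X_2$ is a Richardson element exactly when
$t_1t_2(t_1+t_2)\ne0$. Up to interchanging the vertices $3$ and $4$, its
diagram is the branched diagram given for this case in \cite{ba}.

The element $v_1\wedge v_5+v_2\wedge v_4+v_1\wedge v_3$ has rank $4$, and
its cube sends $v_6$ to $-2v_1$. So it is also a Richardson element. It
does not span $(2,4)$, although the block of $X(d)$ at $(2,4)$ is
non-zero. Hence the exception in Theorem~\ref{thm:main}(4) is needed.
\end{ex}

\begin{ex}
Let $\liea{g}=\liea{so}_8$ and $d=(1,1,2,2,1,1)$. The level $1$ is
critical, $\lambda=(5,3)$ and $\kappa(d)=2$. For $m=1$ we are in the
exceptional case, with $e=(1,1,0,1,1,1)$. The diagram is a single chain
with vectors $v_1,v_2,v_4+v_5,v_7,v_8$, and
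\[
X_1=v_1\wedge v_7+v_2\wedge(v_4+v_5).
\]
\end{ex}

\begin{ex}
Let $\liea{g}=\liea{so}_{11}$ and $d=(2,2,1,1,1,2,2)$. The level $h=2$ is
critical and $\lambda=(7,3,1)$. The pair $(2,5)$ satisfies (T2), and
$\kappa(d)=3$. For the same vector in $\liea{gl}_{11}$ the least degree
is $2$. With the vertices labeled by basis vectors, the diagrams for
$X_1$ and $X_2$ are
\[
{\small
\xymatrix@-5mm{
1\ar@{-}[r] & 3\ar@{-}[r] & 5\ar@{-}[r] & 6\ar@{-}[r] & 7\ar@{-}[r]
& 9\ar@{-}[r] & 11}
\qquad\quad
\xymatrix@-5mm{
1\ar@{-}[r] & 3\ar@{-}[r] & 5\ar@{-}[rrr] & & & 8\ar@{-}[r] & 10\\
2\ar@{-}[r] & 4\ar@{-}[rrr] & & & 7\ar@{-}[r] & 9\ar@{-}[r] & 11}}
\]
Their Jordan types are $(7,1,1,1,1)$ and $(5,5,1)$, so neither is a
Richardson element. In characteristic zero, $\frac13X_1+\frac15X_2$ is
one.
\end{ex}

\end{document}
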